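\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,tikz-cd}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathscr O}
\newcommand{\cF}{\mathscr F}
\newcommand{\bM}{\mathbf M}
\newcommand{\qeq}{\sim_{\mathbb Q}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}

\title[K\"ahler abundance and algebraic reduction]{A short proof of Jiang's reduction theorem for K\"ahler abundance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

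\begin{abstract}
We give a short proof of a theorem of Jiang, which reduces abundance for a compact K\"ahler klt pair to the base and the fibers of its algebraic reduction. A connectedness argument shows that the log canonical bundle comes from a nef divisor on the projective base, and the ordinary negativity lemma identifies this divisor with a semiample one. The proof uses no Zariski decomposition, Hodge theory or semistable reduction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The minimal model program aims to make the log canonical bundle nef. The abundance conjecture asserts that it then defines a morphism.

\begin{conj}
On a compact K\"ahler klt pair $(X,\Delta)$, nefness of $K_X+\Delta$ implies its semiampleness.
\end{conj}

For projective threefolds this is a theorem of Miyaoka, Kawamata, Keel, Matsuki and McKernan; see \cite{Kaw92,KMM94}. For K\"ahler threefolds we refer to the work of Campana, H\"oring and Peternell \cite{CHP16}, of Das and Ou \cite{DO24,DO23}, and to the references there. Two recent preprints announce the projective case in every dimension \cite{OAI26a} and, assuming logarithmic Iitaka subadditivity, the K\"ahler case \cite{OAI26b}. We use neither of them.

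An older line of work transfers the problem to the base of a fibration. It begins with Fujita's study of elliptic threefolds \cite{Fjt86}, and was developed by Ambro for the nef reduction map in \cite{Amb04a} and \cite[Theorem 4.3]{Amb05}. Jiang \cite{Jia26} saw that for a K\"ahler variety $X$ one can use the algebraic reduction instead. Its base is a projective variety with function field $\C(X)$, and the dimension of this base is denoted by $a(X)$.

The purpose of this article is to give a simpler proof of Jiang's main theorem.

\begin{thm}[{\cite[Theorem 1.1]{Jia26}}]\label{main}
Let $(X,\Delta)$ be a compact K\"ahler klt pair with $K_X+\Delta$ nef. Suppose that
\begin{enumerate}
\item the MMP and abundance hold for projective klt pairs of dimension $a(X)$, and abundance holds for compact K\"ahler klt pairs of dimension $\dim X-a(X)$;
\item $X$ has almost holomorphic algebraic reduction;
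\item the associated moduli b-divisor $\bM$ is b-nef and good.
\end{enumerate}
Then $K_X+\Delta$ is semiample.
\end{thm}

The assumptions have the same meaning as in \cite{Jia26}, and are recalled in Sections \ref{prelim} and \ref{disc}. Jiang applies the theorem to smooth fourfolds with $a(X)=3$ and to klt threefolds with $a(X)>0$ by checking (1)--(3) in those cases. We do not revisit these verifications.

We keep the outline of Fujita, Ambro and Jiang: write $K_X+\Delta$ as the pullback of a nef divisor $D$ on the base $V$, build a klt pair on $V$, and apply abundance to it. In \cite{Jia26} the first and last steps rest on a K\"ahler version of Fujita's theory of Zariski decompositions, whose key lemma needs the Hodge--Riemann relations, Zariski's lemma and a reduction to excellent surfaces. We replace that theory by three short arguments.
\begin{itemize}
\item \emph{Descent by connectedness} (Proposition \ref{descent}). To show that a vertical nef divisor is a pullback, \cite{Amb04a,Jia26} compare it with the largest pullback below it, and an index theorem is then needed. We compare it with the smallest pullback above it. The difference is effective and anti-nef on the fibers, and it vanishes because the fibers are connected.
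\item \emph{The negative part of the discriminant adds no sections} (Lemma \ref{sections}). We do not alter the boundary to make the discriminant $B_V$ effective. The definition of the log canonical threshold shows directly that the pullback of $B_V^-$ is exceptional over $X$.
\item \emph{The final comparison takes place on the base} (Lemma \ref{criterion}). We obtain a projective klt pair with $K_V+\Gamma\qeq D+B_V^-$. The negativity lemma for birational morphisms identifies $D$ with the log canonical divisor of its minimal model.
\end{itemize}

Jiang also proves semistable reduction in codimension one and the b-nefness of $\bM$ for K\"ahler total spaces. These results have their own interest and are not reproved here. Theorem \ref{main} does not need them, since assumption (3) already supplies all the positivity that is used. Apart from standard facts on divisors and pairs, our tools are resolution of singularities, flattening, Grauert's theorems on direct images and GAGA.

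\section{Preliminaries}\label{prelim}

\subsection{Analytic Varieties and Pairs}

We follow the terminology of \cite{KM98}. In a klt pair $(X,\Delta)$, the variety $X$ is normal, $\Delta$ is an effective $\Q$-divisor, and $K_X+\Delta$ is a $\Q$-line bundle. We do not assume that $K_X$ is represented by a divisor. Line bundles are written additively, and $\qeq$ means equality in $\Pic\otimes\Q$. For a $\Q$-divisor $B$ we write $B=B^+-B^-$, with $B^\pm$ effective and without common components. A property holds at a \textbf{very general} point if it holds outside a countable union of proper analytic subsets.

Let $f:M\to V$ be a surjective morphism of normal compact varieties. A prime divisor $E\subset M$ is \textbf{vertical} if $f(E)\ne V$, and \textbf{$f$-exceptional} if $f(E)$ has codimension at least two. A $\Q$-divisor has one of these properties if all its components do. If $f_*\cO_M=\cO_V$, then pullback by $f$ is injective on $\Pic$ and preserves spaces of sections. In that case a $\Q$-line bundle on $V$ is semiample if and only if its pullback is.

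All resolutions are taken to be projective morphisms. A variety that is projective over a compact K\"ahler variety is again K\"ahler.

\begin{thm}[Flattening, \cite{Hir75}]\label{flat}
Let $f:M\to V$ be a surjective morphism from a compact variety to a projective manifold. There is a birational morphism $V'\to V$ from a projective manifold such that the main component of $M\times_VV'$ is flat over $V'$.
\end{thm}

\subsection{Positivity}

Let $(M,\omega)$ be a compact K\"ahler manifold. For a $\Q$-line bundle $L$ and an irreducible subvariety $W\subseteq M$ of dimension $k\ge1$, put
\[
\deg_WL=\int_Wc_1(L)\wedge\omega^{k-1}.
\]
We need two properties of this number.
\begin{enumerate}
\item[(P1)] If $L$ is nef, then $\deg_WL\ge0$.
\item[(P2)] If $R$ is an effective $\Q$-divisor whose support meets $W$ but does not contain it, then $\deg_WR>0$.
\end{enumerate}
The first holds because $c_1(L)+\epsilon[\omega]$ contains a smooth semipositive form for every $\epsilon>0$. The second is the Poincar\'e--Lelong formula: $\deg_WR$ is the integral of $\omega^{k-1}$ over a nonzero effective cycle.

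The negativity lemma is used only in its algebraic form.

\begin{lem}[{\cite[Lemma 3.39]{KM98}}]\label{neg}
Let $q$ be a birational morphism of normal projective varieties and $\Theta$ a $\Q$-Cartier $\Q$-divisor on its source. If $-\Theta$ is $q$-nef and $q_*\Theta\ge0$, then $\Theta\ge0$.
\end{lem}

\subsection{Models of the Algebraic Reduction}

Let $X$ be a normal compact K\"ahler variety.

\begin{df}
A \textbf{model} of the algebraic reduction of $X$ is a diagram
\[
X\xleftarrow{\ \mu\ }M\xrightarrow{\ f\ }V
\]
in which $\mu$ is a projective bimeromorphic morphism from a manifold, $V$ is a projective manifold, and $f$ is a surjective morphism with $f^*\C(V)=\C(M)$.
\end{df}

Models exist, $\dim V=a(X)$, and $f$ has connected fibers, so that $f_*\cO_M=\cO_V$; see \cite[Section 3]{Uen75}. A model $f':M'\to V'$ is \textbf{higher} than $f$ if there are a morphism $M'\to M$ over $X$ and a birational morphism $V'\to V$ commuting with $f$ and $f'$. Any two models have a common higher one. Every birational morphism $V'\to V$ of projective manifolds gives a higher model, by resolving the main component of $M\times_VV'$.

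The algebraic reduction is \textbf{almost holomorphic} if $f\circ\mu^{-1}$ restricts to a proper morphism $X^\circ\to V^\circ$ between dense Zariski open subsets. This does not depend on the model.

\section{Vertical Nef Divisors}

Fix a model $f:M\to V$. In this section we show that a nef $\Q$-line bundle which is semiample on the fibers comes from the base of a higher model. The first step is a variant of \cite[Lemma 6.2]{Jia26}.

\begin{lem}\label{vertical}
Let $L$ be a $\Q$-line bundle on $M$ whose restriction to a very general fiber of $f$ is semiample. Then $L\qeq G$ for a vertical $\Q$-divisor $G$.
\end{lem}

\begin{proof}
We may assume that $L$ is a line bundle. By Grauert's theorems \cite[Chapter III]{BS76}, each sheaf $\cF_m=f_*\cO_M(mL)$ is coherent, and over a dense Zariski open set $V_m$ it is locally free with fibers $H^0(M_y,mL|_{M_y})$. By Baire's theorem there is a point $y\in\bigcap_{m\ge1}V_m$ such that $F=M_y$ is smooth and $L|_F$ is semiample. Fix $m$ with $mL|_F$ globally generated. By GAGA and Serre's theorem, $\cF_m(H)$ is globally generated for some ample divisor $H$ on $V$. Hence the restriction map
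\[
H^0(M,mL+f^*H)=H^0(V,\cF_m(H))\longrightarrow H^0(F,mL|_F)
\]
is surjective.

The quotient of two nonzero sections of $mL+f^*H$ belongs to $\C(M)=f^*\C(V)$. So $\cF_m$ has rank at most one, and $h^0(F,mL|_F)\le1$. Being globally generated, $mL|_F$ therefore has a section without zeros. Lift it to a section $s$ of $mL+f^*H$. The divisor of $s$ is disjoint from $F$, hence vertical, and we take $G=\frac1m(\operatorname{div}(s)-f^*H)$.
\end{proof}

For projective varieties the next statement goes back to Kawamata and Fujita, see \cite[Section 3]{Amb04a}; the K\"ahler case is in \cite[Section 3]{Jia26}. Our proof adapts the connectedness argument of \cite[Lemma 3.39(2)]{KM98}.

\begin{prop}\label{descent}
Let $G$ be a vertical nef $\Q$-divisor on $M$. There are a higher model $f':M'\to V'$, with morphism $\nu:M'\to M$, and a nef $\Q$-divisor $D$ on $V'$ such that $\nu^*G=f'^*D$ and every $f'$-exceptional divisor is $\nu$-exceptional.
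\end{prop}

\begin{proof}
Take $V'\to V$ as in Theorem \ref{flat}, let $Y$ be the normalization of the main component of $M\times_VV'$, and let $\rho:M'\to Y$ be a resolution:
\[
\begin{tikzcd}
M'\arrow{r}{\rho}\arrow[swap]{dr}{f'} & Y\arrow{r}\arrow{d}{g} & M\arrow{d}{f}\\
& V'\arrow{r} & V.
\end{tikzcd}
\]
All fibers of $g$ have dimension $\dim M-\dim V$, so there are no $g$-exceptional divisors. Thus an $f'$-exceptional divisor is $\rho$-exceptional, and hence $\nu$-exceptional.

Let $G_Y$ be the pullback of $G$ to $Y$. For each prime divisor $P\subset V'$ put
\[
d_P=\max_E\frac{\mult_EG_Y}{\mult_Eg^*P},
\]
where $E$ runs over the components of $g^*P$. Only finitely many $d_P$ are nonzero. Set
\[
D=\sum_Pd_PP,\qquad R=g^*D-G_Y.
\]
Each vertical prime divisor of $Y$ occurs in exactly one $g^*P$. Therefore the vertical $\Q$-Cartier divisor $R$ is effective, and
\begin{equation}\label{omit}
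g^{-1}(P)\not\subseteq\Supp R\quad\text{for every prime divisor }P\subset V'.
\end{equation}

The divisor $R'=\rho^*R=f'^*D-\nu^*G$ is effective, with support $\rho^{-1}(\Supp R)$. We claim that $\Supp R'$ contains every fiber of $f'$ that it meets. If this failed for some fiber, then by connectedness one of its irreducible components $W$ would meet $\Supp R'$ without being contained in it. Such a $W$ has positive dimension, and $f'(W)$ is a point. Then (P2) and (P1) give the contradiction
\[
0<\deg_WR'=-\deg_W\nu^*G\le0.
\]
This proves the claim. If $R\ne0$, a component of $R$ maps onto a prime divisor $P\subset V'$. By the claim $f'^{-1}(P)\subseteq\Supp R'$, which contradicts \eqref{omit}. So $R=0$ and $\nu^*G=f'^*D$.

To see that $D$ is nef, let $C\subseteq V'$ be an irreducible curve. Choose a hyperplane section $H$ not containing $C$, and an irreducible component $W$ of $f'^{-1}(C)$ that maps onto $C$. Since $H^2(C,\mathbb R)$ is one-dimensional,
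\[
\deg_Wf'^*D=\frac{D\cdot C}{H\cdot C}\,\deg_Wf'^*H.
\]
The left side is nonnegative by (P1), and $\deg_Wf'^*H>0$ by (P2). Hence $D\cdot C\ge0$.
\end{proof}

\section{The Discriminant and Moduli Divisors}\label{disc}

Throughout this section $(X,\Delta)$ is a compact K\"ahler klt pair.

\subsection{Definitions}

We recall the definitions of \cite{Amb04b} and \cite[Section 5.1]{Jia26}. On a model $X\xleftarrow{\mu}M\xrightarrow{f}V$, let $\Delta_M$ be the crepant pullback of $\Delta$:
\[
K_M+\Delta_M=\mu^*(K_X+\Delta),\qquad \mu_*\Delta_M=\Delta.
\]
Its coefficients are less than one, and $\Delta_M^-$ is $\mu$-exceptional. For a prime divisor $P\subset V$, let $t_P$ be the largest $t$ such that $(M,\Delta_M+tf^*P)$ is sub-lc over the general point of $P$. In particular,
\begin{equation}\label{lct}
\mult_E\Delta_M+t_P\mult_Ef^*P\le1
\end{equation}
for every prime divisor $E\subset M$ with $f(E)=P$.

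The number $t_P$ does not change when $M$ is replaced by a higher resolution. Once $\Supp\Delta_M\cup f^{-1}(P)$ is snc, $t_P$ is the largest number satisfying all the inequalities \eqref{lct}, so it is positive and rational. Generic smoothness on a log resolution shows that $t_P=1$ for all but finitely many $P$. The \textbf{discriminant}
\[
B_V=\sum_P(1-t_P)P
\]
is thus a $\Q$-divisor with coefficients less than one. For a higher model with base $\sigma:V'\to V$ we have $\sigma_*B_{V'}=B_V$, because $\sigma$ is an isomorphism over the general point of each $P$.

\begin{df}\label{adapted}
A model is \textbf{adapted} if
\begin{enumerate}[(a)]
\item $\mu^*(K_X+\Delta)\qeq f^*D$ for a nef $\Q$-divisor $D$ on $V$;
\item every $f$-exceptional divisor is $\mu$-exceptional.
\end{enumerate}
\end{df}

A model $f':M'\to V'$ higher than an adapted one is adapted. For (a), pull back $D$. For (b), if a prime divisor $E'\subset M'$ is not exceptional over $X$, then its image $E\subset M$ is a divisor with the same property, and so $\dim f'(E')\ge\dim f(E)\ge\dim V-1$.

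On a model satisfying (a), the \textbf{moduli divisor} $\bM_V$ is defined by
\begin{equation}\label{cbf}
D=K_V+B_V+\bM_V.
\end{equation}
On higher models we use the pullback of $D$ and the canonical divisor of the same rational form. The divisors $\bM_{V'}$ are then compatible with pushforward, and they form the \textbf{moduli b-divisor} $\bM$. Up to $\Q$-linear equivalence it does not depend on any choice, since $f^*$ is injective on $\Pic(V)\otimes\Q$.

We say that $\bM$ is \textbf{b-nef and good} if the base $V_1$ of some model has the following two properties. First, $\bM_{V'}=\sigma^*\bM_{V_1}$ for every higher base $\sigma:V'\to V_1$. Second, $\bM_{V_1}\qeq h_1^*Q$ for a contraction $h_1:V_1\to Z$ onto a normal projective variety and a nef and big $\Q$-Cartier $\Q$-divisor $Q$ on $Z$. Both properties pass to higher models.

\subsection{The Two Parts of the Discriminant}

We treat $B_V^-$ and $B_V^+$ separately. The first lemma is in the spirit of the saturation property of the discriminant, which is due to Ambro and is used in \cite{Fjn11}.

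\begin{lem}\label{sections}
On an adapted model, $f^*B_V^-$ is $\mu$-exceptional. Consequently
\[
h^0\bigl(V,m(D+B_V^-)\bigr)=h^0(V,mD)
\]
for all sufficiently divisible $m>0$.
\end{lem}

\begin{proof}
Let $E$ be a component of $f^*B_V^-$. If $E$ is $f$-exceptional, it is $\mu$-exceptional by Definition \ref{adapted}(b). Otherwise $P=f(E)$ is a component of $B_V^-$, which means that $t_P>1$. Then \eqref{lct} gives $\mult_E\Delta_M<0$, so $E$ is again $\mu$-exceptional.

As $X$ is normal, adding an effective $\mu$-exceptional divisor to a line bundle pulled back from $X$ does not change its sections. By Definition \ref{adapted}(a), we get $h^0(M,mf^*D+mf^*B_V^-)=h^0(M,mf^*D)$. Now use $f_*\cO_M=\cO_V$.
\end{proof}

The second lemma is the usual way of absorbing the moduli part into a boundary, as in \cite{Amb04a,Amb05,Jia26}.

\begin{lem}\label{boundary}
Suppose that an adapted model exists and that $\bM$ is b-nef and good. Then the base $V$ of some adapted model carries a klt pair $(V,\Gamma)$ with
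\[
K_V+\Gamma\qeq D+B_V^-.
\]
\end{lem}

\begin{proof}
Choose an adapted model with base $V_1$, together with $h_1:V_1\to Z$ and $Q$, as in the definition of b-nef and good. Let $\sigma:V\to V_1$ be a log resolution of $(V_1,B_{V_1})$, and pass to a higher model with base $V$. Since $\sigma_*B_V=B_{V_1}$, the divisor $B_V$ is supported on the union of the exceptional locus and the strict transform of $\Supp B_{V_1}$, which is snc. Its coefficients are less than one, so $(V,B_V^+)$ is klt. Moreover $\bM_V\qeq h^*Q$, where $h=h_1\circ\sigma$.

By Kodaira's lemma, $Q\qeq H+T$ with $H$ ample and $T$ effective. For a small rational $\epsilon>0$ the pair $(V,B_V^++\epsilon h^*T)$ is klt, and $Q-\epsilon T\qeq(1-\epsilon)Q+\epsilon H$ is ample. Let $\Lambda$ be a general member of the free linear system $|k\,h^*(Q-\epsilon T)|$, with $k\ge2$ sufficiently divisible, and put
\[
\Gamma=B_V^++\epsilon h^*T+\tfrac1k\Lambda.
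\]
By Bertini's theorem $(V,\Gamma)$ is klt. Since $\Gamma\qeq B_V^++\bM_V$, the assertion follows from \eqref{cbf}.
\end{proof}

\section{The Reduction to the Base}

What remains is a statement about projective varieties. Its proof is the standard use of the negativity lemma to compare a nef divisor with a minimal model.

\begin{lem}\label{criterion}
Let $V$ be a projective manifold, and assume the MMP and abundance for projective klt pairs of dimension $\dim V$. Let $(V,\Gamma)$ be a klt pair with $K_V+\Gamma\qeq D+A$, where $D$ is a nef $\Q$-divisor and $A$ is an effective $\Q$-divisor. If
\[
h^0\bigl(V,m(D+A)\bigr)=h^0(V,mD)
\]
for all sufficiently divisible $m>0$, then $D$ is semiample.
\end{lem}

\begin{proof}
The divisor $K_V+\Gamma$ is pseudoeffective. So $(V,\Gamma)$ has a minimal model $(V_0,\Gamma_0)$, and $K_{V_0}+\Gamma_0$ is semiample. On a common resolution $p:U\to V$, $q:U\to V_0$, we have
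\[
p^*(K_V+\Gamma)=S+N,
\]
where $S=q^*(K_{V_0}+\Gamma_0)$ is semiample and $N$ is effective and $q$-exceptional. Put
\[
\Theta=p^*A-N\qeq S-p^*D.
\]
Then $-\Theta$ is $q$-nef and $q_*\Theta=q_*p^*A\ge0$. By Lemma \ref{neg}, $0\le\Theta\le p^*A$. For sufficiently divisible $m$ this gives inclusions
\[
H^0(U,mp^*D)\subseteq H^0(U,mp^*D+m\Theta)\subseteq H^0\bigl(U,mp^*(D+A)\bigr),
\]
and the two outer spaces have the same dimension. Hence every section of the line bundle $\cO_U(mp^*D+m\Theta)\cong\cO_U(mS)$ vanishes along $\Supp\Theta$. This line bundle is globally generated, so $\Theta=0$. Thus $p^*D\qeq S$ is semiample, and so is $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $a(X)=0$, the conclusion is part of assumption (1), so let $a(X)>0$. Choose a model in which $\mu$ is a log resolution of $(X,\Delta)$, and put $L=\mu^*(K_X+\Delta)$. This is a nef $\Q$-line bundle.

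By (2), the algebraic reduction restricts to a proper morphism $X^\circ\to V^\circ$. Its general fiber $X_y=\mu(M_y)$ is a compact K\"ahler variety of dimension $\dim X-a(X)$, and it is normal because $X$ is (see \cite{Ban79}). By generic smoothness, $M_y\to X_y$ is a resolution and $\Delta_M|_{M_y}$ has snc support and coefficients less than one. Adjunction gives $K_{X_y}+\Delta|_{X_y}=(K_X+\Delta)|_{X_y}$, with crepant pullback $K_{M_y}+\Delta_M|_{M_y}$. So $(X_y,\Delta|_{X_y})$ is a klt pair with nef log canonical bundle. By (1) this bundle is semiample, and therefore so is $L|_{M_y}$.

Lemma \ref{vertical} shows that $L$ is $\Q$-linearly equivalent to a vertical divisor, and Proposition \ref{descent} then provides an adapted model. By (3) and Lemma \ref{boundary}, there are an adapted model, which we again write as $X\xleftarrow{\mu}M\xrightarrow{f}V$, a nef $\Q$-divisor $D$ and a klt pair $(V,\Gamma)$ such that
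\[
\mu^*(K_X+\Delta)\qeq f^*D,\qquad K_V+\Gamma\qeq D+B_V^-.
\]
By (1) and Lemma \ref{sections}, we can apply Lemma \ref{criterion} with $A=B_V^-$. Hence $D$ is semiample, and so is $\mu^*(K_X+\Delta)$. Since $\mu_*\cO_M=\cO_X$, we conclude that $K_X+\Delta$ is semiample.
\end{proof}

\begin{remark}
Assumption (2) and the K\"ahler half of assumption (1) served only to show that $\mu^*(K_X+\Delta)$ is semiample on a very general fiber of $f$. Theorem \ref{main} therefore remains true with this single condition in their place.
\end{remark}

\end{document}
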